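\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremn}{Theorem}[section]
\newtheorem{lemman}[theoremn]{Lemma}
\newtheorem{propositionn}[theoremn]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\F}{\mathbb F}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1)}\ }

\begin{document}

\title[A unique invariant Sylow subgroup]{On the position of a unique invariant Sylow subgroup in the Fitting series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a group $A$ act coprimely on a group $G$, and let $P$ be an $A$-invariant Sylow $p$-subgroup of $G$. Suppose that $C_G(A)$ is a $p'$-group normalizing $P$. K{\i}zmaz conjectured that, for solvable $G$, the subgroup $P$ lies in $F_n(G)$, where $n$ is the number of prime factors of $|A|$. We prove this for all odd $p$ and all $A$, with $n$ replaced by the length $\ell(A)$ of a longest subgroup chain of $A$. For $p=2$ we show that the conjecture is false and that the correct bound is $\ell(A)+1$. Both bounds are best possible. They hold for every finite group $G$ if the generalized Fitting series is used.
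\end{abstract}

\maketitle

\section{Introduction}

Every group in this paper is finite, and unexplained notation follows \cite{IsF}. Thompson \cite{Th} proved that a group with a fixed-point-free automorphism of prime order is nilpotent. K{\i}zmaz found a version of this result for one prime at a time.

\begin{theorem*}\cite[Theorem C]{K}
Let $\alpha$ be a coprime automorphism of $G$ of prime order $d$, and let $P$ be an $\alpha$-invariant Sylow $p$-subgroup, where $p\notin\pi(C_G(\alpha))$. Suppose that $G$ is $PSL(2,2^d)$-free if $p\mid 2^d+1$, and $Sz(2^d)$-free if $p\mid 4^d+1$. If $C_G(\alpha)$ normalizes $P$, then $P\le F(G)$.
\end{theorem*}

Our aim is to replace $\alpha$ by an arbitrary group of operators. We work under the following hypothesis.

\medskip
\noindent\textbf{Hypothesis (H).} \emph{The group $A$ acts on $G$ with $(|A|,|G|)=1$, and $P$ is an $A$-invariant Sylow $p$-subgroup of $G$. The subgroup $C_G(A)$ is a $p'$-group and normalizes $P$.}
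\medskip

The $A$-invariant Sylow $p$-subgroups are conjugate under $C_G(A)$. Hence under (H) every $A$-invariant $p$-subgroup lies in $P$, and (H) passes to $A$-invariant subgroups and quotients. We write $F_n(G)$ and $F_n^*(G)$ for the terms of the \textbf{Fitting series} and of the \textbf{generalized Fitting series}. We write $\ell(A)$ for the \textbf{length} of a longest chain of subgroups of $A$. It is at most the number $l(A)$ of prime factors of $|A|$, counted with multiplicity, with equality for solvable $A$.

For solvable $G$, K{\i}zmaz asked whether (H) forces $P\le F_n(G)$ with $n$ depending only on $l(A)$ \cite[Question 4.1]{K}. He conjectured that $n=l(A)$ works, at least when $C_G(A)$ centralizes $P$ \cite[Conjectures 4.2 and 4.3]{K}. Ercan, G\"ulo\u{g}lu, K{\i}zmaz and Revin \cite[Theorem C]{EGKR} proved that $P\le F_{2\ell(A)}(G)$ when $A$ is abelian and $p$ is odd. The case $C_G(A)=1$ is the classical Fitting height conjecture, which was recently proved by Turull and Yang \cite{TY} with the bound $\ell(A)$. The following results settle the question and both conjectures.

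\begin{theorem}\label{A}
Assume \textup{(H)}. Suppose that, for $d$ dividing $|A|$, the group $G$ has no composition factor $PSL(2,2^d)$ with $p\mid 2^d+1$ and no composition factor $Sz(2^d)$ with $p\mid 4^d+1$. Then
$$P\le F_{\ell(A)}(G),$$
except possibly when $p=2$, $\ell(A)\ge2$, and $2s-1$ is a power of a prime in $\pi(G)$ for some $s\in\pi(A)$. In that case $P\le F_{\ell(A)+1}(G)$.
\end{theorem}

For $\ell(A)=1$ this gives the theorem quoted above. The excluded simple groups really occur (see \cite[Section 3]{K}), but they do not affect the generalized Fitting series.

\begin{theorem}\label{B}
Assume only \textup{(H)}. Then $P\le F^*_{\ell(A)}(G)$ if $p$ is odd, and $P\le F_{\ell(A)+1}(G)$ if $p=2$.
\end{theorem}

Neither bound can be lowered. Part (b) below disproves both conjectures for $p=2$.

\begin{theorem}\label{C}
There are examples of \textup{(H)} with $G$ solvable, $A$ abelian, $\ell(A)=n$ and $[P,C_G(A)]=1$, as follows.
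\begin{enumerate}
\item[(a)] For every prime $p$ and every $n\ge1$, there is one with $P\not\le F_{n-1}(G)$.
\item[(b)] For $p=2$, every $n\ge2$ and every odd prime $s$ such that $2s-1$ is a prime power, there is one with $s\in\pi(A)$ and $P\not\le F_n(G)$.
\end{enumerate}
\end{theorem}

We also improve the bound $\ell_p(G)\le\ell(A)$ for the $p$-length, proved for abelian $A$ in \cite[Theorem B]{EGKR}.

\begin{corollary}\label{D}
Assume \textup{(H)} with $G$ $p$-separable. Then $\ell_p(G)\le\lceil \ell(A)/2\rceil$ if $p$ is odd, and $\ell_p(G)\le\lceil(\ell(A)+1)/2\rceil$ if $p=2$.
\end{corollary}

The proofs use towers in the sense of Turull \cite{Tu}. The idea of following, from level to level, the lengths of the stabilizers of all translates of a linear functional is due to Turull and Yang. We know their paper only through the account of Ercan and G\"ulo\u{g}lu \cite{EG}, who adapt the method to noncoprime cyclic actions. From \cite{EG} we also take the idea of moving two levels at once past a nonabelian term. The new difficulty is that $A$ has fixed points inside the tower. Our Theorem \ref{tower} contains the fixed-point-free case, which we do not claim as new, and its proof does not rely on \cite{TY} or \cite{EG}. The classification of finite simple groups enters through \cite{HP} and through Lemma \ref{simple}.

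\section{Preliminary lemmas}

We write $X_\omega$ for the stabilizer of a point $\omega$ in a group $X$, and $X_\Delta$ for the setwise stabilizer of a set $\Delta$. Let an abelian group $M$ act on a module $V$ of characteristic not dividing $|M|$. A \textbf{weight} is a linear character $\mu$ of $M$ that occurs in $V$ after extending scalars. Its weight space is $V_\mu$, and $v_\mu$ is the component of $v$ in $V_\mu$. We fix identifications between roots of unity in different fields, and we identify the dual $V^*$ of an elementary abelian group $V$ with $\Irr(V)$.

We use two facts about coprime action repeatedly. If $GA$ acts on a set and $G$ is solvable and transitive, then $A$ fixes a point (Glauberman's lemma, \cite[Lemma 13.8]{IsC}). If $G$ is abelian, then $G$ and $\Irr(G)$ are isomorphic $A$-sets \cite[Theorem 13.24]{IsC}.

\begin{lemman}\label{dual}
Let $A$ act coprimely on an abelian group $M$, and let $MA$ act on a set. Let $\Delta$ be an $M$-orbit and put $I=A_\Delta$. If $\mu\in\Irr(M)$ is trivial on the stabilizer in $M$ of a point of $\Delta$, then $I_\mu=A_\omega$ for some $\omega\in\Delta$.
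\end{lemman}

\begin{proof}[\textbf{Proof}]
The group $I$ fixes some $\delta\in\Delta$, so $\Delta\cong M/M_\delta\cong\Irr(M/M_\delta)$ as $I$-sets. Also $A_\omega\le I$ for all $\omega\in\Delta$.
\end{proof}

\begin{lemman}\label{weights}
Let $A$ act coprimely on an abelian group $M$. Let $V$ be an $MA$-module over an algebraically closed field of characteristic not dividing $|M|$.
\begin{enumerate}
\item[(a)] If $\ell(A_{v^x})\ge m$ for all $x\in M$ and $v_\mu\ne0$, then $\ell(A_{v_\mu})\ge m$.
\item[(b)] If $A_\mu$ fixes a nonzero vector $w\in V_\mu$, then $C_V(A)\neq0$. Suppose further that $V$ is a module for $M\rtimes SA$, where $S\trianglelefteq SA$ is a $p$-group, $p\nmid|A|$, and $S$ centralizes $C_V(A)$. Then $S$ fixes $\mu$ and $w$.
\end{enumerate}
\end{lemman}

\begin{proof}[\textbf{Proof}]
(a) Let $I$ be the stabilizer of $v^M$ in $A$. By Lemma \ref{dual}, $\ell(I_\mu)\ge m$. As $I$ fixes some $v^x$, the group $I_\mu$ fixes $(v^x)_\mu=\mu(x)v_\mu$.

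(b) The sum of the distinct $A$-translates of $w$ is a nonzero fixed vector whose set of weights is $\mu^A$. If $S$ fixes this vector, then the orbits of $S$ on $\mu^A$ have a common $p$-power length dividing $|A|$. Hence $S$ fixes $\mu$, and then it fixes the component $w$.
\end{proof}

The next lemma will let us ignore the points fixed by a Sylow subgroup.

\begin{lemman}\label{moved}
Let $A$ act coprimely on a solvable group $G$ with an $A$-invariant Sylow $p$-subgroup $S$. Let $GA$ act on a set, and let $\Omega$ be a $G$-orbit containing a point moved by $S$. For every $\omega\in\Omega$ there is $\omega'\in\Omega$, moved by $S$, such that $A_{\omega'}\le A_\omega$.
\end{lemman}

\begin{proof}[\textbf{Proof}]
We may assume that $S$ fixes $\omega$. Choose a chief factor $N/M$ of $GA$ inside $G$ such that $S$ fixes all points of $\Sigma=\omega^M$, but not all points of $\omega^N$. Then $N\ne(S\cap N)M$, so $N/M$ is an abelian $p'$-group. The group $T=N/N_\omega M$ acts regularly on the $M$-orbits in $\omega^N$. By the Frattini argument, $N_N(S)$ covers $C_T(S)$. Therefore $S$ fixes $\Sigma^c$ pointwise for all $c\in C_T(S)$, and so there is $1\neq t\in[T,S]$.

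Let $J$ be the stabilizer of $\Sigma^t$ in $A$, and let $j\in J$. Since $j$ normalizes $S$, we have $\Sigma^j=\Sigma^c$ with $c\in C_T(S)$. Then $t=ct^j$, which gives $c=1$ and $t^j=t$. Choose $x\in C_N(J)$ mapping to $t$, and put $\omega'=\omega^x$. The group $S$ moves $\Sigma^t$, so it moves $\omega'$. Finally $A_{\omega'}\le J$ commutes with $x$, so it fixes $\omega$.
\end{proof}

\begin{lemman}\label{inner}
Let $Q$ be a $q$-group with $|\Phi(Q)|=q$ and $Q=Q_1Z(Q)$, where $Q_1$ is extraspecial. Let $Q\rtimes S$ act on a vector space. Suppose that $F\neq0$ is a $Q_1$-invariant subspace on which $\Phi(Q)$ acts by nontrivial scalars and $S$ acts trivially. Then $S$ centralizes $Q/Z(Q)$.
\end{lemman}

\begin{proof}[\textbf{Proof}]
The subgroup $C_Q(F)$ is normalized by $Q_1$ and meets $\Phi(Q)$ trivially. So it centralizes $Q_1$ and lies in $Z(Q)$. It also contains $[Q_1,S]$.
\end{proof}

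Let $A$ act coprimely on $G$. A \textbf{tower} of height $h$ is a sequence $(P_1,\dots,P_h)$ of $A$-invariant $p_i$-subgroups such that $p_i\ne p_{i+1}$, the group $P_i$ normalizes $P_j$ for $i<j$, and $[P_1,\dots,P_h]\neq1$. We put $G_i=P_1\cdots P_i$ and $G_0=1$. A tower is \textbf{minimal} if it is minimal under termwise inclusion. The next two lemmas are variants of results in \cite[Section 1]{Tu}.

\begin{lemman}\label{exist}
If $G$ is solvable and $p$ divides $|F_h(G):F_{h-1}(G)|$, then $G$ has a tower of height $h$ with $p_1=p$ and $P_h\le F(G)$.
\end{lemman}

\begin{proof}[\textbf{Proof}]
For $h=1$ take $O_p(G)$. For $h>1$ take such a tower of height $h-1$ in $G/F(G)$. Lift its last term to an $A$-invariant Sylow subgroup of the preimage. The normalizer of this lift covers the other terms, so we can continue inside it and obtain a lift $(P_1,\dots,P_{h-1})$.

Put $q=p_{h-1}$ and $M/F(G)=O_q(G/F(G))$. The $q$-group $[P_1,\dots,P_{h-1}]$ lies in $M$ but not in $F(G)$. As $C_M(O_{q'}(F(G)))$ is nilpotent and normal in $G$, this $q$-group acts nontrivially on some $O_r(G)$ with $r\ne q$. Take $P_h=O_r(G)$.
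\end{proof}

\begin{lemman}\label{minimal}
In a minimal tower, $P_i=[P_i,P_{i-1}]$ for $i\geq2$. There are $G_iA$-invariant subgroups $C_i<P_i$ such that $\overline P_i=P_i/C_i$ and $V_i=\overline P_i/\Phi(\overline P_i)$ have the following properties.
\begin{enumerate}
\item[(a)] $V_i$ is an irreducible $G_{i-1}A$-module, and $C_{i-1}=C_{P_{i-1}}(V_i)=C_{P_{i-1}}(\overline P_i)$ for $i\ge2$.
\item[(b)] $\Phi(\overline P_1)=1$. For $i\ge2$, the subgroup $\Phi(\overline P_i)=\overline P_i{}'$ is elementary abelian and is centralized by $P_{i-1}P_i$. If $p_i$ is odd, then $\overline P_i$ has exponent $p_i$.
\item[(c)] $P_j$ acts nontrivially on $V_i$ whenever $j<i$, and $C_{V_i}(P_{i-1})=0$.
\end{enumerate}
\end{lemman}

\begin{proof}[\textbf{Proof}]
The subgroups $[P_1,\dots,P_i]$ form a tower, by coprime action. This gives the first assertion.

Let $V_h=P_h/C_h$ be an irreducible quotient of $P_h/\Phi(P_h)$. Going upwards, put $C_i=C_{P_i}(V_{i+1})$, and let $V_i$ be an irreducible $G_{i-1}A$-quotient of $\overline P_i/\Phi(\overline P_i)$. If a subgroup $N\le P_j$ is not contained in $C_j$, then $[N,P_{j+1}]\not\le C_{j+1}$. By minimality, every proper $G_{i-1}A$-invariant subgroup $N$ of $P_i$ therefore satisfies $[N,P_{i-1}]\le C_i$ if $i\ge2$, and $N\le C_1$ if $i=1$. This settles $i=1$.

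For $i\ge2$, the group $P_{i-1}$ has no nontrivial fixed point on $\overline P_i/\overline P_i{}'$. It follows that $V_i=\overline P_i/\overline P_i{}'$. The subgroup $\Phi(\overline P_i)$ is centralized by $P_{i-1}$, hence by $[P_i,P_{i-1}]=P_i$. So $\overline P_i{}'$ has exponent dividing $p_i$. For odd $p_i$ the $p_i$th power map is a homomorphism that kills $[\overline P_i,P_{i-1}]=\overline P_i$. Finally, if $P_j$ centralized $V_i$, then so would $P_{j+1},\dots,P_{i-1}$, which is false.
\end{proof}

\section{Characters of extraspecial groups}

Let $R$ be an extraspecial $r$-group with a fixed faithful irreducible character $\theta$. Give $E=R/Z(R)$ its commutator form. In this section, ``$X$ acts on $E$'' means that $X$ is an $r'$-group acting on $R$ and centralizing $Z(R)$. Then $\theta$ has a unique extension to $R\rtimes X$ whose determinant is trivial on $X$ \cite[Lemma 13.3]{IsC}. We call it the \textbf{canonical extension}. Its module is $W=W(E)$, and $\chi$ is its character on $X$. The same notation applies to nondegenerate subspaces of $E$. We write $\rho$ for a regular character, and we do not distinguish complex modules from their characters.

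The first three facts below are standard; see \cite{Is73} and \cite[V.17.13]{Hu}.
\begin{enumerate}
\item[(W1)] $\chi(x)=\pm|C_E(x)|^{1/2}$ for $x\in X$.
\item[(W2)] If $X$ permutes the summands of $E=E_1\perp\dots\perp E_n$, then $W=\bigotimes_j W(E_j)$ and $X$ permutes the factors. Elements stabilizing every $E_j$ act by the tensor product action. An element of order $n$ that permutes the summands cyclically acts as a scalar multiple of the cyclic shift.
\item[(W3)] If $X$ is cyclic and semiregular on $E\setminus\{0\}$, then $\chi=a\rho\pm\varepsilon$, where $a$ is an integer and $\varepsilon$ is linear with $\varepsilon^2=1$.
\item[(W4)] Let $Z\times N$ act on $E$, where $|Z|=q$ is prime, $q\nmid|N|$ and $C_E(Z)=0$. The spaces $W_\nu$ with $1\ne\nu\in\Irr(Z)$ afford one and the same rational character $a\ne0$ of $N$. The space $C_W(Z)$ affords $b=a\pm\varepsilon$, with $\varepsilon$ linear and $\varepsilon^2=1$.
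\end{enumerate}
To see (W4), note that $\chi(nz)=\pm1$ for $1\ne z\in Z$, and that this value does not depend on $z$ since $\chi$ is rational. It equals $b(n)-a(n)$, so $b-a$ is a virtual character of norm one. If $b=0$, then $|E|=(q-1)^2$, so $r=2$, and $N$ acts trivially on $E$.

We need two more theorems. Halasi and Podoski \cite{HP} proved that a coprime linear group on a finite vector space $V$ has a regular orbit on $V\times V$. Gluck \cite{Gl} proved that a permutation group of odd order has a regular orbit on the power set.

An $X/C_X(E)$-module is called \textbf{full} if it contains every irreducible character of $X/C_X(E)$. Fullness is preserved by restriction, by induction from a subgroup containing $C_X(E)$, and by tensoring with a nonzero $X/C_X(E)$-module. ``Contains $c$ full modules'' always refers to a direct sum. For a prime $q\ne r$, put
$$c=2\ \text{ if }2\in\{q,r\},\qquad c=q+1\ \text{ otherwise.}$$

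\begin{lemman}\label{one}
Let $Q$ be extraspecial of order $qk^2$ with $k\ge5$, and of exponent $q$ if $q$ is odd. Put $Z=Z(Q)$, and let $D$ be a $q'$-group normalizing $Q$. Suppose that $QD$ acts faithfully on $E$ and $C_E(Z)=0$. Then $C_W(Z)$ contains $c$ full $D$-modules.
\end{lemman}

\begin{proof}[\textbf{Proof}]
For a linear character $\lambda$ of $Q$, let $W_\lambda$ be its weight space. The sum of the $D$-translates of $W_\lambda$ lies in $C_W(Z)$ and is induced from $D_\lambda$. So it suffices to prove the following statement, as we shall do in all but two cases:
\begin{equation}\tag{$*$}
\text{some }W_\lambda\text{ contains $c$ full $D_\lambda$-modules.}
\end{equation}

\step{1} \emph{A tensor decomposition.}
Take $\lambda\ne1$ and write $\ker\lambda=C_Q(y)$. If $q=2$, choose $\lambda$ so that $y$ is an involution. Put $B=D_\lambda$. By coprime action we may assume that $B$ normalizes $\langle y\rangle$, and there is $z\in C_Q(B)$ of order $q$ with $\lambda(z)\ne1$. Put $\xi=[y,z]$ and $Q_0=C_Q(\langle y,z\rangle)$.

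The group $B$ acts on $\langle y,\xi\rangle$ by power automorphisms. So it stabilizes each $E_j=C_E(y\xi^j)$, $j\in\F_q$. These subspaces form an orthogonal decomposition of $E$, and $z$ permutes them cyclically. Thus $W=W(E_0)^{\otimes q}$. Here $Q_0B$ acts diagonally and is faithful on $E_0$, and $y$ acts on the $j$th factor as $\xi^{-j}$.

Let $\kappa$ be a linear character of $Q_0$ trivial on $Z$, and put $T=W(E_0)_\kappa$. Then $\langle y\rangle Q_0=\ker\lambda$ acts trivially on $T^{\otimes q}$. Hence
\begin{equation}\label{ind}
W_\lambda\text{ contains the module induced from $B_\kappa$ to $B$ by a $z$-eigenspace of }T^{\otimes q}.
\end{equation}

\step{2} \emph{The lemma holds for odd $q$.}
Suppose that $T$ contains full modules $T_1,\dots,T_c$. The cyclic shifts of the spaces $T_i\otimes T_{i'}^{\otimes(q-1)}$ with $i\ne i'$ are independent. So every $z$-eigenspace of $T^{\otimes q}$ contains $c$ full modules. By \eqref{ind} and induction, it is enough to prove $(*)$ for $k=q\ge5$ and for $k=9$.

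In the situation of (W4), with $N$ faithful and $b\ne0$, we claim that $a^3b$ is full. After twisting by $\varepsilon$, we have $\{a,b\}=\{d,d+1\}$ with $d\ne0$ real. By (W1) and \cite{HP}, $\chi^4$ contains $\rho$, so $(d+1)^4$ is full. As $d^2$ contains $1$, the character $d^4+d^3$ is full. It is contained in $a^3b$, which proves the claim.

Now let $k=q$ and $N=C_B(Z)$, and take $a,b$ for the space $E_0$. The weights of $\xi$ on the $q$ factors are described by functions $\varphi:\F_q\to\F_q$, with weight spaces $W_\varphi$. On $W_\varphi$, the elements $\xi$ and $y$ act with exponents $\sum_j\varphi(j)$ and $-\sum_j j\varphi(j)$. The element $z$ shifts the argument of $\varphi$, and $B/N$ acts faithfully by multiplying $\varphi$ by scalars. As an $N$-module, $W_\varphi=a^{q-t}b^t$, where $t$ is the number of zeros of $\varphi$.

Let $q\ge5$. Consider the $q+1$ functions $j$ and $j^2-\delta$, $\delta\in\F_q$. For each of them both sums vanish, and they lie in distinct regular orbits of $\langle z\rangle\times B/N$. So each contributes to $W_\lambda$ the module induced from $W_\varphi$. Two of these functions have $t=1$, while $(q-1)/2$ have $t=0$ and $(q-1)/2$ have $t=2$. There are three cases.
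\begin{itemize}
\item If $b=a-\varepsilon\ne0$, all $q+1$ contributions are full.
\item If $b=a+\varepsilon$, those with $t=1$ are full, and each one with $t=2$ contains two full modules.
\item If $b=0$, then $N=1$ and $c=2$, and those with $t=0$ suffice.
\end{itemize}
This proves $(*)$ for $k=q\geq5$.

Let $k=9$ and $N=C_B(Q_0)$. Decompose $W(E_0)$ as above, using $(Q_0,E_0,N)$ in place of $(Q,E,D)$ and generators $y_0,z_0$ of $Q_0$. Suppose first that $b\ne0$. The function $\varphi(j)=j$ and its shifts give three linear characters $\kappa_0,\kappa_1,\kappa_2$ of $Q_0$, each of whose weight spaces in $W(E_0)$ contains $a^2b$. They take the same nontrivial value on $y_0$ and distinct values on $z_0$. So their product is trivial, and the stabilizer of the triple in $\langle z\rangle\times B$ is $N$. The tensor product of the three weight spaces therefore contributes to $W_\lambda$ the module induced from $a^6b^3=(a^3b)(a^3b^2)$. Since $a^3b^2$ has at least four irreducible summands, $(*)$ holds.

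If $b=0$, then $r=2$ and $N=1$. So $B$ is a $\{2,3\}'$-subgroup of $GL(2,3)$, that is, $B=1$. The constant functions $1$ and $2$ give a two-dimensional subspace of one $W(E_0)_\kappa$. Now $(*)$ follows from \eqref{ind}.

\step{3} \emph{Preparations for $q=2$.}
Now $r$ and $|D|$ are odd. The faithful irreducible representation of $Q$ is realized over $\F_r$, so $|E|=t^k$ for a power $t$ of $r$. The number $t$ is the same for $(Q_0,E_0)$. For a rational character $T$ of a group of odd order, we have $\Lambda^2T=(T^2-T)/2$ and $S^2T=\Lambda^2T+T$.

Allowing also $k=4$, call $(Q,E,D)$ \emph{good} if some $W_\lambda$ is full and has dimension at least $4$. Suppose that $(Q_0,E_0,B)$ is good, and let $T=W(E_0)_\kappa$ be the corresponding module. It is rational by (W1). It has $n\ge4$ irreducible summands, because an odd order group with at most three classes is abelian. For every irreducible character $\beta$ of $B_\kappa$, fullness gives
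$$[T^2,\beta]=[T,\overline T\beta]\ge[T,\beta]+n-1.$$
So $\Lambda^2T$ contains two full modules. By \eqref{ind}, $(Q,E,D)$ is good and satisfies $(*)$. It therefore remains to prove the following.
\begin{enumerate}
\item[(i)] If $k=4$ and $t>13$, the triple is good.
\item[(ii)] If $k=8$ and $5\le t\le13$, or $k=16$ and $t=3$, the triple is good and the lemma holds.
\item[(iii)] If $k=8$ and $t=3$, the lemma holds.
\end{enumerate}

Interchange the roles of $y$ and $z$ in Step 1. Then $W=W'\otimes W'$, where $W'=W(E')$ and $E'=C_E(z)$. Let $\chi'$ be the character of $W'$, and put $\delta=\chi'(\xi)=\pm1$. Write $[W',Z]=U\otimes M$, where $U$ is the canonical extension to $Q_0B$ of the faithful irreducible character of $Q_0$. By (W4),
\begin{equation}\label{M}
M(x)=\frac{\chi'(x)-\delta}{2U(x)}\quad(x\in B),\qquad \dim M=\frac{t^{k/4}-\delta}{k}.
\end{equation}
The $Q_0$-fixed points on $[W',Z]\otimes[W',Z]$ form the $B$-module $M\otimes M$. The two $y$-eigenspaces on it are $W_\lambda$ and $W_{\lambda'}$, where $\ker\lambda'=C_Q(yz)$. So these are $S^2M$ and $\Lambda^2M$ in some order. In particular $W_\lambda$ contains $\Lambda^2M$.

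\step{4} \emph{Proof of} (i).
The subgroup of order $9$ of $O^+(4,2)$ is regular on the nine nonzero singular vectors. The group $O^-(4,2)\cong S_5$ acts naturally on the five nonzero singular vectors. So we can choose $y$ such that $B$ centralizes $Q$.

Then $E'\cong Y\oplus Y$ for a faithful self-dual $B$-module $Y$ of order $t$. Let $\pi$ be the permutation character of $B$ on $Y$. We have $\chi'(x)=\pm\pi(x)$, and $\chi'(x)\equiv\delta\pmod4$ by \eqref{M}. Also $\pi(x)\equiv\pi(1)\pmod 4$, since $\dim[Y,x]$ is even. Hence $\chi'=\pi$ and $M=(\pi-\delta)/4$.

The group $B$ has at least three orbits on $Y$, so $M$ and $\pi$ have the same constituents. By \cite{HP}, $M^2$ is full. If $B\neq1$, then $M$ is real and has both trivial and nontrivial constituents, so $\Lambda^2M$ contains every constituent of $M$. As $M^2=2\Lambda^2M+M$, the module $\Lambda^2M$ is full. This is also clear if $B=1$. Finally $\dim M\ge4$, so the triple is good.

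\step{5} \emph{Proof of} (ii) \emph{and} (iii).
In (ii), write $E'=U\otimes Y$ over $\F_r$. The $B$-module $Y$ is self-dual of order $t\le13$, so $B$ acts trivially on it. If $t$ is prime, then $U$ is symplectic and $Q_0$ has minus type. Thus $B$ is a subgroup of odd order of $O^-(4,2)$, or a $\{2,3\}'$-subgroup of $O^+(4,2)$ or $O^-(6,2)$. Hence $|B|\in\{1,3,5\}$.

Let $x\in B$ have order $s>1$. Then $[Q_0,x]$ is extraspecial of degree $s-1$. Its canonical extension restricts to $\rho-1$ on $\langle x\rangle$, so $C_{E'}(x)=0$. By \eqref{M}, $|M(x)|\le1$. So $\Lambda^2M$ is a multiple of $\rho$ plus at most one trivial character. If $t\ne5$, then $\dim\Lambda^2M\geq10$, and (ii) follows.

In (iii), the same argument applied to $(Q,E,D)$ gives $|D|\in\{1,5\}$ and $C_E(x)=0$ for $1\ne x\in D$. So $C_W(Z)$ has dimension at least $40$, and its other character values have modulus at most $1$. It therefore contains $2\rho$.

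There remains the case $k=8$, $t=5$. Here $M$ and $\Lambda^2M$ have dimension $3$ and are full, since $|B|\le3$. As above, $D$ is a $3$-subgroup of $O^-(6,2)$. So it lies in a group $C_3\wr C_3$ that preserves a central decomposition $Q=Q_8\circ Q_8\circ Q_8$. Let $\lambda'$ be nontrivial on all three factors. Write $\ker\lambda'=C_Q(yz)$ with noncommuting involutions $y,z$, and let $\ker\lambda=C_Q(y)$. Step 3, applied with trivial operator group, shows that $W_\lambda$ and $W_{\lambda'}$ have dimensions $3$ and $6$ in some order.

If $\dim W_\lambda=6$, then $W_\lambda=\Lambda^2M+M$, and we are done. Otherwise $W_\lambda$ is full and $\dim W_{\lambda'}=6$. The group $D_{\lambda'}$ is trivial, or it is generated by an element $x$ of order $3$ that permutes the three factors. In the latter case $C_Q(x)\cong Q_8$ and $\dim C_E(x)=4$. Hence $\chi(x)=25$, since $\chi(x)\equiv\chi(1)\pmod3$. Also $\chi(xg)=\pm1$ for $1\ne g\in C_Q(x)$. The trace of $x$ on $W_{\lambda'}$ is
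$$\frac18\sum_{g\in C_Q(x)}\chi(xg)\lambda'(g),$$
which lies strictly between $0$ and $6$. So $W_{\lambda'}$ is full in both cases, and the triple is good. Since $\lambda$ and $\lambda'$ are not $D$-conjugate, $C_W(Z)$ contains two full modules.
\end{proof}

\begin{propositionn}\label{full}
Let $Q$ be a $q$-group in which $Z=\Phi(Q)=Q'$ is central and elementary abelian, and let $Q$ have exponent $q$ if $q$ is odd. Let $X$ be a $q'$-group normalizing $Q$, and let $QX$ act on $E$ with $C_E(Z)=0$. Suppose that the centre of $Q/\ker\mu$ has index at least $25$ for every weight $\mu$ of $Z$ on $E$. Then $C_W(Z)$ is full for $X$, and $W_\mu$ is full for $X_\mu$ for every such $\mu$.
\end{propositionn}

\begin{proof}[\textbf{Proof}]
Write $E=E_1\perp\dots\perp E_n$, where $E_j=C_E(Z_j)$ and the $Z_j$ are the kernels of the weights. Let $X_j$ be the stabilizer of $E_j$. By Maschke's theorem, $Q/Z_j$ has an $X_j$-invariant extraspecial subgroup that supplements its centre. By Lemma \ref{one}, $C_{W(E_j)}(Z)$ contains $X_j$-modules $T_{j,1},\dots,T_{j,c}$ that are full for the action on $E_j$. Choose them compatibly with the action of $X$ on the indices $j$.

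There is a colouring $\gamma:\{1,\dots,n\}\to\{1,\dots,c\}$ preserved only by $X_0=\bigcap_j X_j$. If $2\in\{q,r\}$, this is Gluck's theorem. Otherwise, apply \cite{HP} to $\F_q^\times\wr(X/X_0)$ acting on $\F_q^n$. If $(u,w)$ lies in a regular orbit, colour $j$ by the line spanned by $(u_j,w_j)$.

The module $\bigotimes_jT_{j,\gamma(j)}$ is full for $X_0$, and its translates under $X/X_0$ are independent. So $C_W(Z)$ is full. If $\ker\mu=Z_1$, then $W(E_1)_\mu$ is full for the action of $X_\mu$ on $E_1$, by (W4) and $c\ge2$. Replace the first tensor factor by $W(E_1)_\mu$ and argue in the same way with $X_\mu$.
\end{proof}

\section{Towers with fixed points}

\begin{theoremn}\label{tower}
Let $(P_1,\dots,P_h)$ be a minimal tower for a coprime action of $A$, with the notation of Lemma \ref{minimal}. Let $p$ be a prime, and let $S_i$ be the product of the $P_j$ with $j<i$ and $p_j=p$. Suppose that, whenever $C_{V_i}(A)\neq0$, we have $p_i\ne p$, $S_i\ne1$ and $[C_{V_i}(A),S_i]=0$. Then one of the following holds:
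\begin{enumerate}
\item[(a)] $h\le\ell(A)$;
\item[(b)] $p=2$, $h=\ell(A)+1\ge3$, and $2s-1$ is a power of some $p_i$ for some $s\in\pi(A)$.
\end{enumerate}
\end{theoremn}

\begin{proof}[\textbf{Proof}]
Let $m_j$ be the largest integer for which some $0\neq w\in V_j^*$ satisfies $\ell(A_{w^g})\ge m_j$ for all $g\in G_{j-1}$. Then $m_h\ge0$. Also $m_1<\ell(A)$, since $C_{V_1}(A)=0$. We shall prove that one of the following holds for each $i\ge2$:
\begin{enumerate}
\item[(A)] $m_{i-1}\ge m_i+1$;
\item[(B)] $i\ge3$ and $m_{i-2}\ge m_i+2$;
\item[(C)] $i\ge3$, $m_{i-2}\ge m_i+1$, $p_{i-2}=p=2$, $S_{i-2}=1$, and $2s-1$ is a power of $p_{i-1}$ for some $s\in\pi(A)$.
\end{enumerate}
As (C) holds for at most one $i$, this gives the theorem.

Fix $i$. Put $m=m_i$, $R=\overline P_{i-1}$, $r=p_{i-1}$, $S=S_i$ and $V=V_i^*\otimes\overline{\F}_{p_i}$. Let $v\in V_i^*$ realize $m$. If $C_V(A)\ne0$, then $p\ne p_i$, and $p\ne r$ because $C_{V_i}(P_{i-1})=0$. In that case $S=S_{i-1}\neq1$. Moreover $S$ centralizes $C_V(A)$, since the condition that $A$ has no nonzero fixed point on $[V_i,S]$ passes to the dual.

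In each case below we construct from $v$ a list of objects, ending with some $0\ne w\in V_j^*$ for $j\in\{i-1,i-2\}$. Conjugation by $G_{j-1}$ turns the list into another list of the same kind. So it is enough to bound $\ell(A_w)$ for every such list. The group $S_j$ is a Sylow $p$-subgroup of $G_{j-1}$. If $S_j\ne1$, it moves some point of $w^{G_{j-1}}$, by Lemma \ref{minimal}(a) and (c). By Lemma \ref{moved}, we may therefore assume that
\begin{equation}\label{red}
S_j=1\quad\text{or}\quad S_j\text{ moves }w.
\end{equation}

\step{1} \emph{If $R$ is abelian, then} (A) \emph{holds.}
Let $w=\mu\in V_{i-1}^*$ be a weight of $R$ with $v_\mu\ne0$. By Lemma \ref{weights}(a), $\ell(A_{v_\mu})\ge m$. By Lemma \ref{weights}(b) and \eqref{red}, $A_\mu$ does not fix $v_\mu$. So $\ell(A_\mu)\ge m+1$.

\step{2} \emph{Notation for nonabelian $R$.}
Now $i\ge3$. Put $Q=\overline P_{i-2}$ and $q=p_{i-2}$. Let $Z=Q$ if $Q$ is abelian, and $Z=\Phi(Q)$ otherwise. Let $\widehat Z$ be the preimage of $Z$ in $P_{i-2}$. By irreducibility, $Z$ has no nonzero fixed point on $V_{i-1}^*$, and the kernels of its weights $\mu$ there are conjugate. Let $k^2$ be the index of the centre of $Q/\ker\mu$. Thus $k=1$ exactly when $Q$ is abelian.

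Choose a weight $\zeta$ of $\Phi(R)$ with $u=v_\zeta\ne0$. Then $\zeta\ne1$, and $P_{i-2}$ fixes $\zeta$. By Lemma \ref{weights}(a), every $G_{i-1}$-translate of $u$ has a stabilizer in $A$ of length at least $m$. Put $D=A_\zeta$, and let $E$ be the quotient of $R/\ker\zeta$ by its centre. The commutator form embeds $E$ in $V_{i-1}^*$. Put $K=C_D(E)$. By Lemma \ref{weights}(b), one of two cases occurs.
\begin{enumerate}
\item[($\alpha$)] $C_{V_\zeta}(D)=0$. We put $X=D$.
\item[($\beta$)] $C_{V_\zeta}(D)\ne0$, $p\notin\{p_i,r\}$, and $S=S_{i-1}\neq1$ fixes $\zeta$ and centralizes $C_{V_\zeta}(D)$. We put $X=SD$.
\end{enumerate}
By Maschke's theorem, $R/\ker\zeta$ has a $P_{i-2}X$-invariant extraspecial subgroup $R_0$ with $R_0/Z(R_0)\cong E$. The group $R_0\rtimes X$ has order prime to $p_i$. So $V_\zeta$ lifts to a complex module for it, in which every subgroup has a fixed space of the same dimension as before. This lift has the form $W\otimes Y$, where $W=W(E)$ and $Y$ is an $X$-module.

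Let $\Delta\subseteq u^{P_{i-2}P_{i-1}}$ be an orbit of $C_{i-2}P_{i-1}$, and put $I=D_\Delta$. The stabilizers in $R$ of the points of $\Delta$ have a common image $L$ in $E$. It is isotropic, since $\Phi(R)$ acts on $V_\zeta$ through $\zeta$. We claim that
\begin{equation}\label{I}
C_{W\otimes Y}(I)\ne0,\qquad\text{and}\qquad \ell(I_f)\ge m\ \text{ for all }f\in L^\perp.
\end{equation}
Indeed, $I$ fixes some $u'\in\Delta$. As $L^\perp\cong\Irr(E/L)$, the group $I_f$ is the stabilizer in $I$ of some element of $E/L$. If $x\in R$ represents that element, then $A_{u'^x}\le I_f$.

\step{3} \emph{If $k\ge5$, then} (A) \emph{holds.}
Take $\Delta$ containing $u$, and let $w=f$ be a nonzero element of $L^\perp$. We show that $Y_1=C_Y(K)$ is zero. As $K$ acts trivially on $W$, \eqref{I} then gives $K\not\le I$. Hence $A_f\ge KI_f>I_f$, as required.

Suppose that $Y_1\ne0$. By Proposition \ref{full}, $C_W(Z)$ is full for $D$. So every irreducible $D$-submodule of $Y_1$ is the image of a $D$-map from $C_W(Z)^*$. In particular ($\beta$) holds, and all these maps are $S$-maps.

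If $p=q$, then $\widehat Z\le S$, and so $\widehat Z$ acts trivially on $Y_1$. Let $\mu$ be a weight of $Z$ on $E$. By Proposition \ref{full}, $D_\mu$ has a nonzero fixed vector in $W_\mu\otimes Y_1$. The sum of its $D$-translates is fixed by $D$ but not by $\widehat Z$, contrary to ($\beta$).

If $p\ne q$, then $C_S(E)$ acts trivially on $Y_1$, so $Y_1=C_Y(C_X(E))$. By Proposition \ref{full}, $W\otimes Y_1$ is full for $X$. By \eqref{red}, $S$ acts nontrivially on $E$. So the permutation character of $X$ on the cosets of $DC_X(E)$ has a nontrivial constituent. It occurs in $W\otimes Y_1$ and gives a vector fixed by $D$ but not by $S$. This again contradicts ($\beta$).

\medskip
From now on $k\le4$. Fix a weight $\mu$ of $Z$ on $E$. Put $Q^\circ=Q/\ker\mu$, $E_1=C_E(\ker\mu)$ and $B=A_\mu$. Let $\Sigma=Q^\circ$ if $k=1$, and $\Sigma=Q^\circ/Z(Q^\circ)$ otherwise. Take for $w\in V_{i-2}^*$ any nontrivial character of $\Sigma$.

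\step{4} \emph{$B$ centralizes $\Sigma$ and has no nonzero fixed vector in $C_{V_{i-1}^*}(\ker\mu)$.}
The first assertion is clear if $k=1$. Otherwise $P_{i-3}$ fixes $\mu$ and has no nontrivial fixed point on $\Sigma$. The group $B$ normalizes it and has order prime to $qp_{i-3}$. If $k=2$ or $3$, then $\{q,p_{i-3}\}=\{2,3\}$, and $\operatorname{Aut}(\Sigma)$ is a $\{2,3\}$-group. If $k=4$, then we are inside $Sp(4,2)\cong S_6$. There no element of order $5$ normalizes a nontrivial $3$-subgroup, and no element of order $3$ normalizes a subgroup of order $5$. So $B$ centralizes $\Sigma$. For $k>1$ it follows that $Q^\circ=Q_1Z(Q^\circ)$, where $Q_1$ is extraspecial and is centralized by $B$.

Suppose that the second assertion fails. Then $B$ has a fixed space $F\ne0$ in the weight space of a nontrivial power of $\mu$. By Lemma \ref{weights}(b) and the hypothesis, $S_{i-1}=S_{i-2}\ne1$, and this group fixes $\mu$ and centralizes $F$. It then centralizes $\Sigma$; for $k>1$ this is Lemma \ref{inner}. This contradicts \eqref{red}.

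\step{5} \emph{A choice of $\Delta$.}
The group $Z$ acts transitively on the $C_{i-2}P_{i-1}$-orbits in $u^{\widehat ZP_{i-1}}$. Let $Z_0$ be the point stabilizer, and let $I^*$ be the stabilizer in $D$ of this set of orbits. Write $Z=Z_0\times Z^*$ with $Z^*$ invariant under $I^*$. By Lemma \ref{dual}, we can choose one of these orbits $\Delta$ so that $I=D_\Delta$ is the stabilizer in $I^*$ of $\mu|_{Z^*}$. Put $\mu_0=\mu|_{Z_0}$ and $J=I_\mu=I_{\mu_0}$. The space $U=L^\perp$ is $Z_0I$-invariant and contains $U^\perp$.

If $\mu_0=1$, put $U_1=U$ and $U'=0$. Otherwise decompose $U$ into $C_U(Z_0)$ and the summands $[C_U(N),Z_0]$, where $N$ runs over the hyperplanes of $Z_0$. Let $U_1$ be the summand with $N=\ker\mu_0$, and let $U'$ be the sum of the others. Since $E_1$ is nondegenerate, it is not contained in $U^\perp$. So $U_1$ has nonzero projection to $E_1$. We claim that, for $0\ne f\in U_1$,
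\begin{equation}\label{J}
\ell(J_f)\ge m,\quad\text{and if equality holds, then $J_f$ centralizes }U'.
\end{equation}

If $\mu_0=1$, this is \eqref{I}. Let $\mu_0\ne1$. All $Z_0$-translates of $f$ have the same stabilizer in $J$. So by Lemma \ref{dual} we may assume that $I_f\le J$, and the inequality follows from \eqref{I}.

Suppose that $H=I_f$ has length $m$, and let $U_2$ be another summand. If $g\in U_2$ is not $I$-conjugate to $f$, then $I_{f+g}=H\cap I_g$. By \eqref{I}, $H$ then fixes $g$. This deals with $U_2=C_U(Z_0)$. For any other $U_2$, the $Z_0$-orbits on $U_2\setminus\{0\}$ have length $q$. No such orbit lies in a single $I$-orbit, as $q\nmid|I|$. So $H$ fixes a point in each of them.

Suppose that $H$ does not centralize $U_2$. Then it acts nontrivially on $\overline Z_0=Z_0/C_{Z_0}(U_2)$, so $q\ge3$, and it fixes exactly one point in each orbit. An element of $H$ permutes the weights on $U_2$ without fixed points, so $|C_{U_2}(H)|\le|U_2|^{1/2}$. From $|U_2|-1=q(|C_{U_2}(H)|-1)$ we get $|U_2|<q^2$. On the other hand, the other $q-1$ points of an orbit are all $I$-conjugate to $f$. So $I_{U_2}$ induces all automorphisms of $\overline Z_0$. Hence $|I|$ is even, $r$ is odd, and all $q-1$ nontrivial weights occur in $U_2$. Thus $|U_2|\ge3^{q-1}\ge q^2$. This contradiction proves \eqref{J}.

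If $\ell(B)\le m$, then \eqref{J} shows that $B=J$ centralizes $U_1$. Projecting to $E_1$ contradicts Step 4. So $\ell(B)\geq m+1$. As $B\le A_w$, it remains to show that $\ell(B)=m+1$ forces the conditions on $p$, $S_{i-2}$ and $s$ in (C). We therefore assume that $\ell(B)=m+1$.

\step{6} \emph{One of the following holds.}
\begin{enumerate}
\item[(I)] \emph{$K\le I$, and $s=|D_\mu:K|$ is $1$ or a prime. If $s>1$, then $C_{E_1}(D_\mu)=0$.}
\item[(II)] \emph{$D_\mu=J\trianglelefteq D$, and $E_1=[E,J]$ is the direct sum of two totally isotropic $ZJ$-submodules.}
\end{enumerate}

Suppose first that some subgroup $H\le J$ of length $m$ centralizes $U$. Since $U\supseteq U^\perp$, it centralizes $E$. So $H\le K\le D_\mu\le B$. Here $H$ is maximal in $B$, and $K\ne B$ by Step 4. Hence $K=H$ and (I) holds.

Suppose that there is no such $H$. By \eqref{J}, $J=B$, and so $T=[U_1,J]\ne0$ by Step 4. For $0\ne f\in T$, the subgroup $J_f$ has length $m$, is maximal in $J$, and centralizes $U'$. If $T=T_1\oplus T_2$ with nonzero submodules, then considering $f_1+f_2$ gives $J_{f_1}=J_{f_2}$ for all nonzero $f_j\in T_j$. This subgroup would centralize $U$. So $T$ is irreducible. No $J_f$ is normal in $J$, since it would again centralize $U$. Thus $J$ is generated by the $J_f$, and $[U,J]=T$.

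Put $\overline J=J/C_J(T)$. An involution of $\overline J$ would negate some $f\ne0$, so it would normalize $\overline J_f$ without lying in it. Hence $\overline J$ has odd order and is solvable. Let $M$ be a minimal normal subgroup of $\overline J$. Then $C_T(M)=0$, so every $\overline J_f$ with $f\neq0$ is a core-free complement to $M$. Thus $M$ is semiregular on $T\setminus\{0\}$ and has prime order $t$. Moreover $\overline J$ is a Frobenius group whose complements have order $n\ge3$.

If $d=|C_T(J_f)|$, then $|T|=d^n$. The fixed spaces of the $t$ complements partition $T\setminus\{0\}$, so
$$t=\frac{d^n-1}{d-1}>|T|^{1/2}+1.$$
Therefore $T$ is irreducible for $M$. It is not self-dual, since otherwise $t$ would divide $|T|^{1/2}+1$.

As $E/U\cong(U^\perp)^*$ and $[E,J]$ is nondegenerate, we obtain $[E,J]\cong T\oplus T^*$, with both summands totally isotropic. By Step 4, the nondegenerate subspace $E_1$ lies in $[E,J]$, so the two are equal. The actions of $Z$ and $J$ on $E_1$ commute, so $Z$ stabilizes both summands. Finally $J=D_\mu$ fixes every weight of $Z$ on $E$. So it is the kernel of the action of $D$ on these weights, and (II) holds.

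\medskip
Call $\nu\in\Irr(Z/\ker\mu)$ \emph{large} if, for every nonzero $D_\mu$-submodule $W'$ of $W(E_1^\perp)$, the module $W(E_1)_\nu\otimes W'$ contains every irreducible $D_\mu$-constituent of $W$. Let $Y_1$ be the sum of the irreducible $D_\mu$-submodules of $Y$ whose duals occur in $W$.

\step{7} \emph{$Y_1$ is nonzero and $D$-invariant. If $q$ is odd, every $\nu\ne1$ is large. If $q=2$, then either both characters $\nu$ are large, or exactly one is large, $k=1$, and $|E_1|=(2s-1)^2$ with $s\in\pi(A)$.}

In case (II), $J$ acts trivially on $W(E_1^\perp)$. Up to a linear character of $ZJ$, the module $W(E_1)$ is the permutation module on one of the two isotropic summands. Let $\pi$ be its character on $J$. The group $Z/\ker\mu$ is semiregular on the nonzero vectors. So each of its weight spaces contains $(\pi-1)/q$, which has the same constituents as $\pi$. Thus every $\nu$ is large. The assertion on $Y_1$ follows from $J\trianglelefteq D$ and \eqref{I}.

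In case (I), the cyclic group $Z/\ker\mu\times D_\mu/K$ of order $qs$ is semiregular on $E_1\setminus\{0\}$. By (W3), $W(E_1)_\nu$ contains every character of $D_\mu/K$, unless $W(E_1)=\rho-\varepsilon$ and $\nu=\varepsilon|_Z$. So $Y_1=C_Y(K)$, which is $D$-invariant, and it is nonzero by \eqref{I}. For odd $q$ the exceptional $\nu$ is trivial. If there is an exception for $q=2$, then $|E_1|^{1/2}=r^e=2s-1$ and $s>1$. The order of $r$ modulo $s$ is then $2e$, so $D_\mu/K$ is irreducible on $E_1$. It cannot commute with a nonabelian group $Q_1$ acting faithfully on $E_1$. Hence $k=1$.

\step{8} \emph{Conclusion.}
Write $E=E_1\perp\dots\perp E_n$, where $E_j=C_E(Z_j)$ and the $Z_j$ are the kernels of the weights of $Z$ on $E$. Let $\widetilde Z=\prod_jZ/Z_j$ act on $R_0$, with the $j$th factor acting only on the preimage of $E_j$. It is normalized by $X$, and it acts on $W\otimes Y$ through $W$.

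Choose an $X$-invariant weight $\eta=(\eta_1,\dots,\eta_n)$ of $\widetilde Z$ on $W$, as follows. If $C_{W(E_j)}(Z)\ne0$, take $\eta_j=1$. Otherwise $r=2$ and $q-1$ is a power of $2$, by (W4). Then the stabilizer of $E_j$ in $X$ has odd order and centralizes $Z/Z_j$. So we can choose nontrivial $\eta_j$ compatibly along the $X$-orbit. If $q=2$, both weights occur in every $W(E_j)$. So we are free to change $\eta$ on the orbit of $E_1$, and we do this if $\mu$ is not large.

By Step 7 there is now a large $\nu\ne\eta_1$, and $\nu\ne1$ if $k>1$. Put $\psi=(\nu,\eta_2,\dots,\eta_n)$. The stabilizer of $\psi$ in $X$ is $X_\mu$. Since $\nu$ is large and $Y_1\ne0$, the space
$$F=C_{W_\psi\otimes Y}(D_\mu)$$
is nonzero. By Lemma \ref{weights}(b), case ($\beta$) holds, and $S$ fixes $\mu$ and centralizes $F$.

If $k>1$, let $Q^\circ$ act on $W\otimes Y$ through the factor $W(E_1)$. Then $Q_1$ stabilizes $F$, and Lemma \ref{inner} applies. So $S$ centralizes $\Sigma$ for every $k\le4$. By \eqref{red}, $S_{i-2}=1$. As $S_{i-1}\ne1$, we get $q=p$ and $\widehat Z\le S$.

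Every irreducible $D_\mu$-submodule of $Y_1$ is the image of a $D_\mu$-map from $W_\psi^*$. Since $\widehat Z$ centralizes $F$, it acts on $Y_1$ by the scalar character $\psi^{-1}$. As $Y_1$ is $D$-invariant, so is $\psi|_Z$, and hence so is $\nu\eta_1^{-1}$. Thus $D=D_\mu$.

Now let $\nu'$ be any large character, and put $\psi'=(\nu',\eta_2,\dots,\eta_n)$. Then $W_{\psi'}$ is $D$-invariant, and $\widehat Z$ centralizes $C_{W_{\psi'}\otimes Y}(D)$ by ($\beta$). The same argument shows that $\widehat Z$ acts on $Y_1$ by $\psi'^{-1}$. So $\nu'=\nu$, and there is only one large character. By Step 7, $p=q=2$ and $2s-1$ is a power of $r$ for some $s\in\pi(A)$. Hence (B) or (C) holds.
\end{proof}

\section{The proofs of Theorems \ref{A} and \ref{B} and Corollary \ref{D}}

Let $T$ be a nonabelian simple group. A nontrivial coprime group of automorphisms of $T$ is cyclic, of order $d$ say, and $T$ is of Lie type. Up to conjugacy the group consists of field automorphisms. Its fixed subgroup is a group of the same Lie type over the subfield of index $d$ (see \cite[Theorems 2.5.12 and 4.9.1]{GLS}).

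We also use \cite[Lemma 4.7]{EGKR}. Suppose that this fixed subgroup normalizes a nontrivial invariant $p$-subgroup and meets it trivially. Then $p\geq5$, $d\ge5$, and either $T=PSL(2,2^d)$ with $p\mid2^d+1$, or $T=Sz(2^d)$ with $p\mid4^d+1$. We call these groups \textbf{exceptional}.

\begin{lemman}\label{simple}
Assume \textup{(H)}, and suppose that $G$ has trivial solvable radical. Then $P$ lies in the socle $N$ of $G$. Every simple factor $T$ of $N$ of order divisible by $p$ is exceptional, and $d$ is the order of the group induced on $T$ by $N_A(T)$.
\end{lemman}

\begin{proof}[\textbf{Proof}]
Let $T$ be a simple factor of $N$, and put $B=N_A(T)$. Then $C_T(B)$ is the projection of $C_N(A)$ to $T$. It is a nontrivial $p'$-group normalizing $P\cap T$. This gives the second assertion.

Take $1\ne x\in C_T(B)$, and let $\tilde x\in C_N(A)$ be the product of its distinct $A$-conjugates. For $g\in P$, the $p'$-element $\tilde x^g$ lies in $\tilde x(P\cap N)$. So its components outside the $A$-orbit of $T$ are trivial. Thus $P$ stabilizes this orbit, and hence it normalizes $T$, as $p\nmid|A|$.

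If $p\nmid|T|$, then $P$ centralizes $C_T(B)$, and $PB$ acts coprimely on $T$. By the description of the fixed subgroups, $PB$ and $B$ induce the same group on $T$. So $P$ centralizes $T$. If $p$ divides $|T|$, then $|\operatorname{Out}(T)|=d$ is prime to $p$. In both cases $P$ induces inner automorphisms on $T$. Since $C_G(N)=1$, we get $P\le N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
By Lemma \ref{simple}, $P$ lies in the solvable radical. So we may assume that $G$ is solvable, and that $P\ne1$. Let $h$ be least such that $P\le F_h(G)$. By Lemma \ref{exist}, there is a minimal tower of height $h$ with $p_1=p$.

If $p_i=p$, then $C_{P_i}(A)=1$. Otherwise $1\ne S_i\le P$, and
$$[C_{P_i}(A),S_i]\le P_i\cap P=1.$$
As $C_{P_i}(A)$ covers $C_{V_i}(A)$, Theorem \ref{tower} applies and gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Put $n=\ell(A)$. We may assume that $G$ is generated by its $p$-elements. Let $R$ be its solvable radical. By Theorem \ref{A} we may assume that $G\ne R$. By Lemma \ref{simple}, $G/R$ is then a direct product of exceptional groups, $p\ge5$ and $n\ge1$. Write $\overline G=G/F_{n-1}(R)$. It suffices to show that $\overline G=F^*(\overline G)$.

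By Theorem \ref{A}, $P\le F_n(PR)$. So $P$ centralizes $\overline R/O_p(\overline R)$, and hence so does $G$. The exceptional groups have trivial Schur multipliers, as $d\ge5$. Therefore $\overline G/O_p(\overline R)$ is the direct product of $G/R$ and an abelian $p'$-group. It is generated by $p$-elements, so $\overline R$ is a $p$-group.

Let $Q$ be an $A$-invariant Sylow $2$-subgroup of $G/R$, and put $X/R=[Z(Q),A]$. Then $A$ has no nontrivial fixed point on $X/R$. Also $X/R$ meets every simple factor $T$ of $G/R$ nontrivially. Indeed, $|Z(Q\cap T)|=2^d$, whereas the fixed subgroup of $N_A(T)$ in $T$ is $PSL(2,2)$ or $Sz(2)$.

Suppose that $\overline X$ is not nilpotent. Then $X$ has Fitting height $n+1$ and $R\le F_n(X)$. So $X$ has a minimal tower of height $n+1$ with $p_1=2$. Note that a tower of height $h$ with $P_i=[P_i,P_{i-1}]$ generates a group of Fitting height at least $h$, which lies in the normal closure of its first term. Hence $P_1\not\le R$ and $P_2\not\le F_{n-1}(R)$. As $P_2$ has odd order, it lies in $R$, and so $p_2=p$.

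If $A$ centralized $V_1$, then minimality would give $P_1=C_{P_1}(A)\le R$. So $C_{V_1}(A)=0$. The hypothesis of Theorem \ref{tower} holds for $i\ge2$ as in the previous proof. That theorem gives $n+1\le n$, a contradiction.

Thus $\overline X$ is nilpotent, and $\overline X\le\overline R\,C_{\overline G}(\overline R)$. The normal closure of $X/R$ is $G/R$, so $\overline G=\overline R\,C_{\overline G}(\overline R)$. Here $\overline R$ is a $p$-group, and $C_{\overline G}(\overline R)$ is a central extension of $G/R$. Hence $\overline G=F^*(\overline G)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{D}}]
No composition factor of $G$ is exceptional, so Theorem \ref{A} applies. If $P\le F_n(G)$, then $G$ and $F_n(G)$ have the same $p$-length. This is at most $\lceil n/2\rceil$, because metanilpotent groups have $p$-length at most one.
\end{proof}

\section{The proof of Theorem \ref{C}}

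We first show how to increase $n$ by one. Given an example $(G,A,P)$, choose primes $s'$ and $t$ not dividing $|GA|$, with $t\equiv1\pmod{s'}$. Let $V$ be a faithful $\F_t[G\rtimes A]$-module. Let a group $C$ of order $s'$ act trivially on $G$ and by nontrivial scalars on $V$. Then $A\times C$ acts coprimely on $VG$, with $C_{VG}(A\times C)=C_G(A)$. Also $F(VG)=V$, so $F_{j+1}(VG)=VF_j(G)$ for all $j$.

Part (a) follows by starting from an elementary abelian $p$-group with a fixed-point-free automorphism of prime order.

For part (b) it remains to treat $n=2$. Write $2s-1=r^e$; the smallest case is $s=3$, $r=5$. Let $R$ be extraspecial of order $r^{1+2e}$ and exponent $r$. It admits a cyclic group $\langle x\rangle\times\langle b\rangle$ of order $r^e+1$, with $|x|=2$ and $|b|=s$. This group centralizes $Z(R)$ and is semiregular on the nonzero vectors of $R/Z(R)$.

By (W3), the canonical extension of a faithful irreducible character of $R$ contains every character of this cyclic group except one. This is the familiar exception of Hall--Higman type. After twisting by a linear character, we may assume that the missing character takes the value $-1$ on $x$ and $1$ on $b$. Realize this module as $V$ over $\F_t$, for a prime $t\equiv1\pmod{2rs}$. Then $x$ centralizes $C_V(b)$. In the group $H=VR\langle x\rangle$ we therefore have
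$$C_H(b)=C_V(b)Z(R)\times\langle x\rangle.$$

Let $G$ be the subgroup of the direct power $H^s$ consisting of the tuples with an even number of entries outside $VR$. Let $A=\langle b\rangle\times\langle\sigma\rangle$, where $b$ acts diagonally and $\sigma$ permutes the $s$ coordinates cyclically. Then $A$ acts coprimely on $G$, and $\ell(A)=2$.

Since $s$ is odd, $C_G(A)$ is the diagonal copy of $C_V(b)Z(R)$. It has odd order, and it centralizes the $A$-invariant Sylow $2$-subgroup $P=G\cap\langle x\rangle^s$. But $F(G)=V^s$ and $F_2(G)=(VR)^s$. So $P\not\le F_2(G)$. \qed

\end{document}
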